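\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
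\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Bimod}{\operatorname{Bimod}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\title[Hyperbolicity and formality for Calabi--Yau categories]
{Hyperbolicity and Formality for Calabi--Yau Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which complex curves carry a non-isotrivial family of smooth and
proper Calabi--Yau categories: all of them except $\mathbb{P}^1$ and
$\mathbb{A}^1$. In particular, Shafarevich hyperbolicity, which holds for
projective Calabi--Yau manifolds, fails for categories over $\Gm$ and over every
elliptic curve. The Gauss--Manin connection on periodic cyclic homology is
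therefore not semisimple in general. The families are obtained by shearing a
graded category by an autoequivalence. The same operation produces a smooth and
proper Calabi--Yau category whose algebra of Hochschild cochains is not formal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Smooth and proper differential graded categories are the noncommutative
counterparts of smooth projective varieties, and a good part of Hodge theory has
been extended to them. The Hodge-to-de Rham spectral sequence degenerates
(\cite{Kaledin}, \cite{Mathew}). Periodic cyclic homology carries a Gauss--Manin
connection \cite{Getzler}, which has regular singularities and quasi-unipotent
local monodromy \cite{PVV}. For Calabi--Yau categories, deformations are
unobstructed \cite{KKP}, and Hochschild (co)homology occupies the same range of
degrees as for a manifold \cite{BGW}. The consequences of purity and of the
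Hodge--Riemann relations are much less well understood. For admissible
subcategories of derived categories of varieties one can use the Hodge theory of
the ambient variety \cite{Perry}, but in general these statements belong to the
conjectural picture of \cite{KKP}.

One such consequence is hyperbolicity of moduli. A smooth projective family of
Calabi--Yau manifolds over $\mathbb{P}^1$, $\mathbb{A}^1$, $\Gm$ or an elliptic
curve is isotrivial. This analog of a conjecture of Shafarevich follows from the
curvature of period domains, and it is a special case of \cite{VZ}. If periodic
cyclic homology always formed a polarizable variation of Hodge structure, the
same would be true of Calabi--Yau categories. We settle the question for
categories, and the answer is different.

All our categories are $\Z$-graded and linear over $\C$. A smooth and proper
category is Calabi--Yau if its Serre bimodule is a shift of the diagonal. We call
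a family \emph{isotrivial} if its Kodaira--Spencer class vanishes at every closed
point. The following is proved in \S\ref{families}.

\begin{customthm}{A}
A smooth connected complex curve carries a non-isotrivial family of smooth and
proper Calabi--Yau categories if and only if it is isomorphic to neither
$\math{P}^1$ nor $\mathbb{A}^1$.
\end{customthm}

The two exceptions are explained by the next statement. It is a short deduction
from the work of Petrov, Vaintrob and Vologodsky \cite{PVV}, by the $p$-curvature
argument of Katz \cite{Katz}.

\begin{customthm}{B}
A family of smooth and proper Calabi--Yau categories over a smooth affine curve is
isotrivial if the Gauss--Manin connection on its periodic cyclic homology has
finite monodromy.
\end{customthm}

For our family over $\Gm$ the monodromy must then be infinite, and so it is not
semisimple (Corollary \ref{semisimple}).

A second classical consequence of Hodge theory is the formality of compact
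K\"ahler manifolds \cite{DGMS}. It fails for symplectic manifolds, the standard
example being the Kodaira--Thurston manifold \cite{Thurston}. For a smooth and
proper Calabi--Yau category, the Hochschild cochains are formal, indeed homotopy
abelian, as a differential graded Lie algebra \cite{KKP}. In \S\ref{formality}
we imitate the Kodaira--Thurston manifold to show that the cup product behaves
differently.

\begin{customthm}{C}
There is a smooth and proper Calabi--Yau category with three classes in $HH^1$
whose Massey product is defined and does not contain zero. Its Hochschild cochain
complex is not formal as a differential graded algebra.
\end{customthm}

The examples come from one operation. Shearing a weight-graded algebra moves the
part of weight $w$ by a cohomological shift proportional to $w$; see \cite{Wong}
for its effect on Hochschild (co)chains, and \cite{BO} for the related twisted
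tensor products. We allow the weights to lie in any group $\Gamma$, and we replace
the shift by an action of $\Gamma$ on a second category. Given a Calabi--Yau
category with a sufficiently nontrivial weight grading, shearing by a varying
autoequivalence gives the families of Theorem A, and shearing by a line bundle
gives Theorem C. Most of the work goes into constructing this graded category, in
\S\ref{nodal} and \S\ref{gluing}.

The construction is modeled on the Fukaya category of a closed surface of genus
two, which carries an algebraic torus action \cite{Kartal} and can be glued from
local pieces along localizations \cite{PS}. We use two copies of the derived
category of the nodal cubic, the mirror of a punctured torus \cite{LP}. Gluing
them along their singularity categories requires a generator of degree $2$ on one
side to be inverse to a generator of degree $2$ on the other. For this reason the
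Fukaya category is only periodically graded. We remove the discrepancy of $4$ by
shearing both pieces by autoequivalences of an abelian variety that satisfy
\[ [a_1,b_1]\,[a_2,b_2] \cong [4]. \]
Such autoequivalences are found in the appendix. Fukaya categories with
coefficients have been studied for surfaces with boundary (\cite{Christ},
\cite{Mamaev}), but no symplectic geometry is used below. We have made no attempt
to minimize the Calabi--Yau dimension of the examples.

\section{Preliminaries} \label{prelim}

A category means a small, idempotent complete, stable $\C$-linear
$\infty$-category, or equivalently a differential graded category up to Morita
equivalence. We write $\Hom$ and $\End$ for complexes of morphisms and $\Ext^*$
for their cohomology. Limits, colimits and tensor products are derived, and group
actions are homotopy coherent. Generation allows cones and direct summands. The
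commutator is $[a,b]=aba^{-1}b^{-1}$.

\subsection{Calabi--Yau structures and quotients}

A category $\cX$ is proper if $\Ext^*(F,G)$ is always finite dimensional, and
smooth if the diagonal bimodule $\Delta=\Delta_\cX$ is compact. Let $M^!$ denote
the bimodule dual of a compact bimodule $M$. By a \emph{Calabi--Yau structure} of
dimension $d$ on a smooth category we mean an isomorphism
\[ \phi\colon \Delta^![d] \longrightarrow \Delta. \]
This is the weak notion: no cyclic invariance is imposed. If $\cX$ is also proper,
$\Delta^!$ is inverse to the Serre bimodule, so this agrees with the definition in
the introduction. The map $\phi$ is a class in $HH_d(\cX)$, and cap product with
it is an isomorphism $HH^i(\cX)\cong HH_{d-i}(\cX)$.

A functor $q\colon\cX\to\cX'$ is a \emph{quotient} with kernel $\cK$ if it
identifies $\cX'$ with the idempotent completion of $\cX/\cK$. In that case
$\Ind\cX\to\Ind\cX'$ has a fully faithful right adjoint $q_*$ that commutes with
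colimits. Extension of scalars along $q$ takes $\Delta$ to $\Delta$ and
$\Delta^!$ to $\Delta^!$, so Calabi--Yau structures descend to $\cX'$. For every
$F\in\cX'$, the object $F\oplus F[1]$ lies in the essential image of $q$
\cite{Neeman}.

\subsection{Orbit categories and shearing} \label{orbits}

Let a discrete group $\Gamma$ act on $\cX$. The orbit category $\cX_\Gamma$ is the
colimit of the action. We have $\Ind(\cX_\Gamma)=(\Ind\cX)^{h\Gamma}$, and the
projection $\pi\colon\cX\to\cX_\Gamma$ is induction. Its image generates, and
\begin{equation} \label{orbit hom}
\Hom(\pi F,\pi G)=\bigoplus_{g\in\Gamma}\Hom(F,gG).
\end{equation}
Thus $\cX$ records a $\Gamma$-grading of $\cX_\Gamma$. If $\Gamma$ also acts on
$\cY$, the \emph{shear} of $\cX_\Gamma$ by $\cY$ is the orbit category
$(\cX\otimes\cY)_\Gamma$ of the diagonal action.

\begin{lem} \label{exact}
Let $\cK\subset\cX$ be a $\Gamma$-stable thick subcategory, and let
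$q\colon\cX\to\cX'$ be an equivariant functor killing $\cK$. Suppose that
$\cX_\Gamma\to\cX'_\Gamma$ is a quotient with kernel $\cK_\Gamma$. Then for every
subgroup $H\subset\Gamma$ and every category $\cY$ with an action of $H$, the
functor $(\cX\otimes\cY)_H\to(\cX'\otimes\cY)_H$ is a quotient with kernel
$(\cK\otimes\cY)_H$.
\end{lem}

\begin{proof}
Colimits commute, so the functor $\cX/\cK\to\cX'$ becomes an equivalence on
orbits. It is then fully faithful by \eqref{orbit hom}. If $N\in\Ind\cX'$ is right
orthogonal to its image, then $\pi N$ is right orthogonal to a generating set, and
$N=0$. Hence $q$ is a quotient with kernel $\cK$. Tensor products and orbits
preserve colimits and fully faithful functors, which gives the claim.
\end{proof}

Bimodules over $\cX_\Gamma$ are $(\Gamma\times\Gamma)$-equivariant bimodules over
$\cX$. By a \emph{graded bimodule} we mean an object of $\Bimod(\cX)^{h\Gamma}$,
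for the diagonal subgroup. Induction from that subgroup is a conservative functor
$I$ to $\Bimod(\cX_\Gamma)$ that preserves colimits and compact objects, and
$I\Delta_\cX=\Delta_{\cX_\Gamma}$. By the Mackey formula, the restriction of $IN$
to the diagonal subgroup is a sum indexed by the conjugacy classes of $\Gamma$, in
which the summand of the identity is $N$. For compact $M$ this decomposes
$\Hom(IM,IN)$ into \emph{sectors}, the identity sector being the complex of graded
maps $M\to N$. Extension of scalars along an equivariant functor respects sectors.

The compact graded bimodules are generated by the objects $\ind h$ induced from
representable bimodules $h$. A compact graded bimodule $M$ has a graded dual
$M^!$, whose value at the pair of objects representing $h$ is $\Hom(M,\ind h)$,
and $I(M^!)=(IM)^!$. A Calabi--Yau structure on $\cX_\Gamma$ is \emph{graded} if
it lies in the identity sector.

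Suppose that $\cX$ is induced from a subgroup $H$, that is,
$\cX=\bigoplus_{g\in\Gamma/H}g\cX_0$. Then $\cX_\Gamma=(\cX_0)_H$. The graded
bimodules $\Delta$ and $\Delta^!$ vanish between different summands, so a
Calabi--Yau structure is graded for $\Gamma$ exactly when it is graded for $H$.

\begin{prop} \label{shear}
Let $\cX_\Gamma$ be smooth. Let $\cY$ be smooth over a commutative $\C$-algebra
$R$, with an $R$-linear action of $\Gamma$.
\begin{enumerate}
\item The shear $(\cX\otimes\cY)_\Gamma$ is smooth over $R$. It is proper over $R$
if $\cX_\Gamma$ is proper and $\cY$ is proper over $R$.
\item Let $R=\C$. A graded Calabi--Yau structure of dimension $d$ on $\cX_\Gamma$
and a $\Gamma$-equivariant one of dimension $n$ on $\cY$ give a graded Calabi--Yau
structure of dimension $d+n$ on the shear.
\end{enumerate}
\end{prop}

\begin{proof}
Graded maps out of $\Delta_\cX$ form a natural retract of
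$\Hom(I\Delta_\cX,I(-))$, so $\Delta_\cX$ is a compact graded bimodule. The functor
$M\mapsto M\boxtimes\Delta_\cY$ preserves compact graded bimodules, because
$(\ind h)\boxtimes\Delta_\cY=\ind(h\boxtimes\Delta_\cY)$. Applying it to
$\Delta_\cX$, and then applying $I$, proves smoothness. If $\cX_\Gamma$ is proper,
the sum
\[ \Hom\big(\pi(F\boxtimes D),\pi(F'\boxtimes D')\big)
   =\bigoplus_g \Hom(F,gF')\otimes\Hom(D,gD') \]
has finitely many nonzero terms, and properness follows.

For (2), a graded map $M\to\ind h$ and a map $\Delta_\cY\to h'$ determine the
graded map
\[ M\boxtimes\Delta_\cY\to(\ind h)\boxtimes\Delta_\cY
   =\ind(h\boxtimes\Delta_\cY)\to\ind(h\boxtimes h'). \]
This defines $M^!\boxtimes\Delta_\cY^!\to(M\boxtimes\Delta_\cY)^!$. It is an
isomorphism when $M$ is induced from a representable bimodule, and hence for all
compact $M$. Take $M=\Delta_\cX$ and form the external product of the two given
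isomorphisms.
\end{proof}

When $\Gamma=\Z$, a Calabi--Yau structure on $\cY$ can be made equivariant as soon
as its class in $HH_n(\cY)$ is invariant. For arbitrary $\Gamma$ the same holds if
$HH^{<0}(\cY)=0$.

\subsection{Families}

A \emph{family} over a smooth curve $S$ is a $\Perf(S)$-linear category whose base
change to each affine open $\operatorname{Spec}R$ is $\Perf(A)$, for a smooth and
proper differential graded $R$-algebra $A$. It is a family of Calabi--Yau
categories if each closed fiber admits a Calabi--Yau structure. A tangent vector
at $s\in S$ gives a deformation of the fiber $A_s$ over
$\C[\epsilon]/(\epsilon^2)$, whose class in $HH^2(A_s)$ is the
\emph{Kodaira--Spencer class} at $s$. The obstruction to lifting a twisted complex
$N$ to this deformation is the image of that class in $\Ext^2(N,N)$ \cite{Lowen}.
In an isotrivial family, therefore, $N\oplus N[1]$ lifts to first order for every
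object $N$ of a closed fiber.

\section{A grading on the nodal cubic} \label{nodal}

Let $\nu\colon\mathbb{P}^1\to X$ identify $0$ with $\infty$, and put
$B=\C[x,y]/(xy)$. The curve $X$ is obtained from $\operatorname{Spec}B$ by
identifying the two copies of $\Gm$ through $x=y^{-1}$. By \'etale descent, its
bounded derived category of coherent sheaves $D^b(X)$ is the equalizer of the two
localization functors $D^b(B)\rightrightarrows D^b(\C[x^{\pm1}])$. Write
$k=B/(x,y)$ for the skyscraper at the node and $\Ext_{sg}$ for morphisms in the
singularity category. We use the following standard facts (\cite{Buchweitz},
\cite{Orlov}).
\begin{itemize}
\item[(S1)] The functor $D^b(X)/\Perf X\to D^b(B)/\Perf B$ is an equivalence after
idempotent completion.
\item[(S2)] For $F,G\in D^b(X)$, the spaces $\Ext^j(F,G)$ and $\Ext^j_{sg}(F,G)$
are finite dimensional. The first vanishes for $j\ll0$ and maps isomorphically to
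the second for $j\gg0$.
\item[(S3)] Over $B$, one obtains $\Ext^*_{sg}$ from $\Ext^*$ by inverting the
central Eisenbud operator $\chi$ of degree $2$. We have
$\Ext^*(k,k)=\C\langle\xi,\eta\rangle/(\xi^2,\eta^2)$, where $\chi$ acts as
$\xi\eta+\eta\xi$.
\end{itemize}

Fix $m\geq2$ and let
\[ \Gamma=\langle a,b \mid a^mb=ba^m\rangle,\qquad \gamma=[a,b]. \]
The element $a^m$ is central. The element $a$ has infinite order, and so has
$\gamma$, as one sees in the quotient $\Z/m*\Z$. Since $xy=0$, the algebra $B$ is
graded by $\Gamma$ with
\[ \deg x=a,\qquad \deg y=ba^{-1}b^{-1}. \]
We use finitely generated graded right modules, on which $\Gamma$ acts by left
translation of degrees. Thus $gB$ is free on a generator of degree $g$.

Let $\cG=D^b(\gr\C[x^{\pm1}])$. There are two equivariant functors
$D^b(\gr B)\to\cG$. The first is $M\mapsto M[x^{-1}]$. The second is
$M\mapsto M[y^{-1}]$, where $x$ acts as $y^{-1}$ and an element of degree $g$ is
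given the new degree $gb$. Define
\begin{itemize}
\item $\cW$, the equalizer of these two functors;
\item $\cP\subset\cW$, the objects whose underlying complex on $X$ is perfect;
\item $\cU$, the idempotent completion of $D^b(\gr B)$ modulo perfect complexes.
\end{itemize}
There are evident equivariant functors $q\colon\cW\to\cU$ and $\cW\to\cG$.

\begin{prop} \label{graded cubic}
We have $\cW_\Gamma=D^b(X)$ and $\cP_\Gamma=\Perf X$. Lemma \ref{exact} applies to
$q\colon\cW\to\cU$, with kernel $\cP$. It also applies to $\cP\to\cG$, with kernel
the objects supported at the node.
\end{prop}

\begin{proof}
Resolutions by finitely generated graded free modules show that forgetting the
grading is fully faithful on the orbit categories of $D^b(\gr B)$ and $\cG$. These
orbit categories are $D^b(B)$ and $\Perf\Gm$, since $B/x$, $B/y$ and
$\C[x^{\pm1}]$ are graded generators. Passing to equalizers,
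$\cW_\Gamma\to D^b(X)$ is fully faithful. Its image contains $k$ and
$\nu_*\cO=B/y\oplus b^{-1}(B/x)$, which generate $D^b(X)$.

For $j\in\Z$ consider the graded complex
\[ Q_j=\cone\big(y^m\colon a^{-m}B\to B\big)\ \oplus\
   b^{-1}a^{mj}\cone\big(x^m\colon a^mB\to B\big). \]
Inverting $x$ kills the second summand and splits the first. Inverting $y$ does
the opposite. Both images in $\cG$ are isomorphic to
$\C[x^{\pm1}]\oplus\C[x^{\pm1}][1]$, through the diagonal matrix with entries
$y^{mj}$ and $y^{m(j+2)}$. This makes $Q_j$ an object of $\cP$. On $X$ we have
$Q_j=Q_0\otimes L^j$ for a line bundle $L$ of degree $\pm m$, and $Q_0$ has full
support. A quasi-coherent complex $N$ right orthogonal to all $Q_j$ satisfies
$Q_0^\vee\otimes N=0$ by ampleness, and so $N=0$. Hence the $Q_j$ generate
$\Perf X$. The assertion about $q$ now follows from (S1).

Finally, the Koszul complex on $x^m,y^m$ is graded, because the degrees $a^{\pm m}$
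commute. It generates the perfect complexes supported at the node, which form the
kernel of the quotient $\Perf X\to\Perf\Gm$.
\end{proof}

The second syzygies of $k$ have degrees $(\deg x)(\deg y)=\gamma$ and
$(\deg y)(\deg x)$. The dual classes are $\xi\eta$ and $\eta\xi$. We name the
generators so that the first of them is a graded map
\[ v=\xi\eta\colon k\longrightarrow\gamma k[2]. \]

\begin{prop} \label{telescope}
The object $qk$ has a direct summand $u$ on which $v$ is an isomorphism
$u\to\gamma u[2]$, with $v$ vanishing on the complement. The category $\cU$ is
induced from $\langle\gamma\rangle$, and its summand generated by $u$ is
$\Perf\C$. For $F\in\cW$, the natural maps
\[ \colim_j\Hom(F,\gamma^jk[2j])\to\Hom(qF,u),\qquad
   \colim_j\Hom(\gamma^{-j}k[-2j],F)\to\Hom(u,qF) \]
are isomorphisms, the colimits being taken along $v$.
\end{prop}

\begin{proof}
In $\cU$ we have $k\cong(xB\oplus yB)[1]$. By (S3), $\Ext^0_{sg}(k,k)$ is spanned
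by the idempotents $e=v/\chi$ and $1-e$, so these are the projections onto the two
graded summands. Let $u$ be the image of $e$. Then
$\Ext^*_{sg}(u,u)=\C[v^{\pm1}]$. The two summands are shifts of translates of
$B/y$ and $B/x$, each of which is the syzygy of the other, so the translates of
$u$ generate $\cU$. By \eqref{orbit hom}, $\Hom(u,gu)$ is one dimensional for
$g\in\langle\gamma\rangle$ and zero otherwise. This describes $\cU$.

The last assertion may be checked after summing over the translates of $F$, that
is, without gradings. Since $v^2=v\chi$, the colimit of $\Ext^*(F,k)$ along $v$ is
$e\Ext^*(F,k)[\chi^{-1}]$, which is $\Ext^*_{sg}(F,u)$ by (S3). The second map is
treated in the same way.
\end{proof}

\begin{prop} \label{cubic CY}
The category $\cW_\Gamma$ is smooth and has a graded Calabi--Yau structure of
dimension $1$.
\end{prop}

\begin{proof}
The category $D^b(X)$ is smooth \cite{Lunts}. Since $X$ is a Gorenstein curve,
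$HH_1(D^b(X))=H^0(X,\omega_X)$, and a trivialization of $\omega_X$ is a
Calabi--Yau structure $\phi$ \cite[\S5.2]{BD}. This space is one dimensional, so
$\phi$ lies in a single sector. It induces a Calabi--Yau structure, and so a
nonzero class, on $\cU_\Gamma=\Perf\C[v^{\pm1}]$. As $v$ has cohomological degree
$2$, the space $HH_1(\C[v^{\pm1}])$ is spanned by $v^{-1}dv$, which lies in the
identity sector. So $\phi$ does too.
\end{proof}

\section{Gluing} \label{gluing}

By Proposition \ref{relation} of the appendix, for a suitable $m$ there are an
abelian variety of dimension $n$, with category of perfect complexes $\cD$, and
two actions $\rho_1,\rho_2$ of $\Gamma$ on $\cD$ with the following properties.
Both act trivially on $HH_n(\cD)$, each $\rho_i(a)$ fixes a nonzero object, and
\begin{equation} \label{anomaly}
\rho_1(\gamma)\rho_2(\gamma)\cong[4].
\end{equation}
Note that $HH^{<0}(\cD)=0$ and $HH^0(\cD)=\C$. Shearing by $\rho_i$, put
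\[ P_i=(\cP\otimes\cD)_\Gamma,\qquad W_i=(\cW\otimes\cD)_\Gamma,\qquad
   U_i=(\cU\otimes\cD)_\Gamma. \]
The functor $q_i\colon W_i\to U_i$ is a quotient with kernel $P_i$. By
Propositions \ref{shear} and \ref{cubic CY}, the category $W_i$ is smooth and has
a graded Calabi--Yau structure $\phi_i$ of dimension $d=n+1$.

Define $\kappa_i\colon\cD\to W_i$ and $\iota_i\colon\cD\to U_i$ by
$\kappa_iD=\pi(k\boxtimes D)$ and $\iota_iD=\pi(u\boxtimes D)$. The class $v$
induces a natural transformation and a natural isomorphism
\[ v_i\colon\kappa_i\to\kappa_ic_i,\qquad v_i\colon\iota_i\cong\iota_ic_i,
   \qquad\text{where } c_i=\rho_i(\gamma)^{-1}[2]. \]
By Proposition \ref{telescope}, the pair $(\iota_i,v_i)$ identifies $U_i$ with the
orbit category of the autoequivalence $c_i$ of $\cD$.

The relation \eqref{anomaly} says that $c_2\cong c_1^{-1}$. We fix such an
isomorphism and write $c=c_1$. It identifies $U_1$ and $U_2$ with a single
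category $U=\cD_\Z$, in such a way that $\iota_1=\iota_2=:\iota$ and
$v_2c\colon\iota c\to\iota$ is inverse to $v_1$. Define
\[ \cC=W_1\times_UW_2, \]
with projections $p_i\colon\cC\to W_i$.

\subsection{Generation and properness}

\begin{lem} \label{generation}
We have $\Ind\cC=\Ind W_1\times_{\Ind U}\Ind W_2$, and each $p_i$ is a quotient.
\end{lem}

\begin{proof}
The objects of $\cC$ are compact in the fiber product, which is a finite limit.
Let $N=(N_1,N_2)$ be right orthogonal to them, and let $N_U$ be its image in
$\Ind U$. Testing against $P_1$ and $P_2$, both of which lie in $\cC$, shows that
$N_i=q_{i*}N_U$. Hence $\Hom(F,N)=\Hom(F_U,N_U)$ for $F\in\cC$. For any $G\in U$
the object $G\oplus G[1]$ lifts to both $W_i$, and so to $\cC$. Therefore $N_U=0$
and $N=0$. The right adjoint of $p_1$ is $N_1\mapsto(N_1,q_{2*}q_1N_1)$, which is
fully faithful, and similarly for $p_2$.
\end{proof}

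The proof uses only that $q_1$ and $q_2$ are quotients. In particular it applies
to $\cC^{op}$.

\begin{prop} \label{proper}
The category $\cC$ is proper.
\end{prop}

\begin{proof}
Let $\mathcal{Q}$ be the Serre quotient of the category of graded vector spaces by
those of finite total dimension. Since $X$ is proper and Gorenstein, $\Ext^*$ in
either direction between a perfect complex and an object of $D^b(X)$ is finite
dimensional. By \eqref{orbit hom} the same holds between $P_i$ and $W_i$. Thus
$\Ext^*_{W_i}$, with values in $\mathcal{Q}$, descends to a functor $H_i$ on the
homotopy category of $U^{op}\times U$. It is cohomological in each variable and
maps naturally to $H=\Ext^*_U$. By the Mayer--Vietoris sequence for morphisms in
$\cC$, it suffices to show that
\begin{equation} \label{two halves}
H_1\oplus H_2\longrightarrow H
\end{equation}
is an isomorphism in $\mathcal{Q}$. This can be checked on the generators
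$\iota D$.

For $G,G'\in\cU$, the value of $H$ on $\pi(G\boxtimes D)$ and
$\pi(G'\boxtimes D')$ in $U_i$ is
\[ \bigoplus_{j\in\Z}\ \Big(\bigoplus_{g\in\Gamma}
   \Ext^j(G,gG')\otimes\Ext^*(D,\rho_i(g)D')\Big). \]
When $G=G'=qk$, fact (S2) shows that each bracket is finite dimensional and that
$H_i$ maps isomorphically in $\mathcal{Q}$ onto the part with $j\geq0$. This
description is compatible with the idempotent $e$, so it also holds for
$G=G'=u$. Hence, inside
\[ H(\iota D,\iota D')=\bigoplus_{l\in\Z}\Ext^*(D,c^lD'), \]
the functor $H_1$ gives the part with $l\geq0$. Since $c_2=c^{-1}$, the functor
$H_2$ gives the part with $l\leq0$. Each summand is finite dimensional, so
\eqref{two halves} is an isomorphism.
\end{proof}

\subsection{Smoothness and the Calabi--Yau structure}

The next lemma plays the role of separatedness for the cover of $\cC$ by $W_1$ and
$W_2$.

\begin{lem} \label{separated}
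The bimodule $M(F_1,F_2)=\Hom_U(q_1F_1,q_2F_2)$, for $F_i\in W_i$, is compact. Both
$M$ and $M^!$ vanish whenever one of the arguments lies in $P_1$ or $P_2$. The same
holds with the indices interchanged.
\end{lem}

\begin{proof}
Consider the bimodules
\begin{align*}
K(F_1,F_2)&=\Hom(F_1,\kappa_1-)\otimes_\cD\Hom(\kappa_2-,F_2),\\
K'(F_1,F_2)&=\Hom(q_1F_1,\iota-)\otimes_\cD\Hom(\iota-,q_2F_2).
\end{align*}
The first is obtained from $\Delta_\cD$ by extension of scalars, so it is compact.
Each has an endomorphism $\theta$: compose with $v_1$ in the first factor and with
$v_2c$ in the second, and then reindex the tensor product by the equivalence $c$.
The projection $qk\to u$ and the inclusion $u\to qk$ give a map $K\to K'$ commuting
with $\theta$.

Proposition \ref{telescope} and \eqref{orbit hom} give
\begin{equation} \label{sheared telescope}
\colim_j\Hom(F,\kappa_ic_i^{\,j}D)=\Hom(q_iF,\iota D),\qquad
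\colim_j\Hom(\kappa_ic_i^{-j}D,F)=\Hom(\iota D,q_iF).
\end{equation}
Since $c_2^{-j}=c^j$, these say that $K'$ is the colimit of $K$ along $\theta$.
Thus $\theta$ is locally nilpotent on the cohomology of the fiber of $K\to K'$, and
$1-\theta$ has the same cone on $K$ as on $K'$. On $K'$ that cone is $M$. Indeed,
an object of $\Ind U=(\Ind\cD)^{h\Z}$ is the cone of $1-\theta$ on the object
induced from its restriction to $\Ind\cD$. So $M=\cone(1-\theta\colon K\to K)$ is
compact.

The vanishing is clear for $M$. The dual $M^!$ is the fiber of $1-\theta^!$ on
$K^!$, and the value of $K^!$ at $F_1,F_2$ is
\[ \Hom_{\Bimod\cD}\big(\Delta_\cD,\ \Hom(\kappa_1-,F_1)\otimes
   \Hom(F_2,\kappa_2-)\big). \]
Here $\theta^!$ precomposes with $v_1$ and postcomposes with $v_2$. Suppose that
$F_1\in P_1$ or $F_2\in P_2$. Since $\Delta_\cD$ is compact,
\eqref{sheared telescope} shows that the colimit along $\theta^!$ vanishes. Hence
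$1-\theta^!$ is invertible.
\end{proof}

By Lemma \ref{generation} for $\cC$ and $\cC^{op}$, and because tensoring with a
compactly generated category preserves limits, $\Bimod\cC$ is a finite limit of
the categories of bimodules over pairs taken from $W_1$, $W_2$, $U$. The functors
in this limit are extensions of scalars. So a $\cC$-bimodule is compact, or zero,
if and only if its four \emph{components} over the pairs $(W_i,W_l)$ are.

\begin{prop} \label{glued CY}
The category $\cC$ is smooth. After rescaling $\phi_2$, there is a map
$\phi\colon\Delta_\cC^![d]\to\Delta_\cC$ whose two diagonal components are $\phi_1$
and $\phi_2$. Every such map is an isomorphism.
\end{prop}

\begin{proof}
The components of $\Delta_\cC$ correspond to the functors $p_ip_{l*}$. For $i=l$
this is the identity, and $W_i$ is smooth. For $i\neq l$ it is $q_{i*}q_l$, which
gives the bimodules of Lemma \ref{separated}. Hence $\cC$ is smooth.

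Each $\phi_i$ induces a graded Calabi--Yau structure on $U$. As $\cU\otimes\cD$ is
induced from $\langle\gamma\rangle$, both are graded with respect to the
presentation $U=\cD_\Z$. They therefore differ by an automorphism of $\Delta_\cD$
as a graded bimodule, which is an element of
\[ H^0\big(\End(\Delta_\cD)^{h\Z}\big)=\C. \]
Rescale $\phi_2$ so that they agree. The bimodule $\Delta_\cC$ is the fiber product
of the restrictions of $\Delta_{W_1}$ and $\Delta_{W_2}$ over the restriction of
$\Delta_U$. By adjunction, $\phi_1$, $\phi_2$ and a homotopy between their images
on $U$ give the required map $\phi$.

For any such $\phi$, the diagonal components of its cone vanish, and so does the
extension of the cone to $(U,U)$. The off-diagonal components of $\Delta_\cC^!$ are
the duals of those of $\Delta_\cC$. By Lemma \ref{separated}, the off-diagonal
components of the cone vanish on $P_1$ and $P_2$. They are thus restricted from
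their extensions to $(U,U)$, which are zero.
\end{proof}

\subsection{The weight grading}

It remains to grade $\cC$ by $\Z$. For a category $\widetilde\cC$ with an action of
$\Z$ and an object $Z$ of its orbit category, let
$\widetilde Z\in\Ind\widetilde\cC$ be the underlying object. The equivariant
structure gives an automorphism $T$ of the algebra
$\Ext^*(\widetilde Z,\widetilde Z)$.

\begin{thm} \label{seed}
There is a category $\widetilde\cC$ with an action of $\Z$ whose orbit category is
$\cC$. The category $\cC$ is smooth and proper and has a graded Calabi--Yau
structure. It contains an object $Z$ such that
\begin{equation} \label{moves}
\id_{\widetilde Z}\neq f-Tf\qquad
\text{for all } f\in\Ext^0(\widetilde Z,\widetilde Z).
\end{equation}
\end{thm}

\begin{proof}
Let $\Gamma^0$ be the kernel of the homomorphism $\Gamma\to\Z$ with $a\mapsto1$ and
$b\mapsto0$. Using $\rho_1$, put $\widetilde W_1=(\cW\otimes\cD)_{\Gamma^0}$ and
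$\widetilde U=(\cU\otimes\cD)_{\Gamma^0}$. The group $\Z=\Gamma/\Gamma^0$ acts on
these, with orbit categories $W_1$ and $U$. Since $\gamma\in\Gamma^0$, we have
$\widetilde U=\bigoplus_\Z U$, with the summands permuted freely. Put
$\widetilde W_2=\bigoplus_\Z W_2$ and
\[ \widetilde\cC=\widetilde W_1\times_{\widetilde U}\widetilde W_2. \]
Both functors to $\widetilde U$ are quotients, so Lemma \ref{generation} holds for
$\widetilde\cC$. Taking invariants of the Ind-categories gives
$\widetilde\cC_\Z=\cC$.

The structures $\phi_1$ and $\phi_2$ are graded for these actions of $\Z$. The
component of $\phi$ in the identity sector therefore has the same diagonal
components as $\phi$. By Proposition \ref{glued CY} it is a graded Calabi--Yau
structure.

The category $\cG$ is induced from $\Perf\C$ along the subgroup
$\langle a\rangle$, and this subgroup maps isomorphically to $\Gamma/\Gamma^0$. So
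$(\cG\otimes\cD)_{\Gamma^0}=\cD$, and we get an equivariant functor
$\widetilde\cC\to\cD$, where $\Z$ acts on $\cD$ through $\rho_1(a)$. Choose a
nonzero $D\in\cD$ with $\rho_1(a)D\cong D$. This equivariant object of $\Ind\cD$ is
the cone of an endomorphism of $\pi D$, so it lies in
$\cD_\Z=(\cG\otimes\cD)_\Gamma$. By Proposition \ref{graded cubic},
$P_1\to\cD_\Z$ is a quotient. Hence $D\oplus D[1]$ lifts to an object
$Z\in P_1\subset\cC$.

We obtain an equivariant homomorphism from $\Ext^0(\widetilde Z,\widetilde Z)$ to
the degree zero endomorphism algebra of $D\oplus D[1]$ in $\cD$, which is nonzero
and finite dimensional. On the latter, the trace of left multiplication is an
invariant linear form that does not vanish on $1$. This proves \eqref{moves}.
\end{proof}

\section{Families over curves} \label{families}

\subsection{Existence}

Let $H$ be $\Gm$ or an abelian variety. We first choose a smooth and proper
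Calabi--Yau category $\cY$ with an action of $H$ that fixes the Calabi--Yau class,
and an object $Y\in\cY$ for which the infinitesimal action
\begin{equation} \label{orbit map}
\operatorname{Lie}H\longrightarrow\Ext^1(Y,Y)
\end{equation}
is injective. If $H$ is an abelian variety, let it act on $\cY=\Perf H$ by
translation and let $Y$ be a skyscraper. If $H=\Gm$, let $\cY=\cC$ and $Y=Z$. Here
a unit acts by rescaling the equivariant structure of an object of
$(\Ind\widetilde\cC)^{h\Z}$, which fixes the graded Calabi--Yau structure. The
image of the generator under \eqref{orbit map} is the class of
$\id_{\widetilde Z}$ in the subspace
\[ \Ext^0(\widetilde Z,\widetilde Z)/(1-T)\ \subset\ \Ext^1(Z,Z), \]
and this class is nonzero by \eqref{moves}.

\begin{prop} \label{existence}
A smooth connected curve $S$ with a nonconstant map $h\colon S\to H$ carries a
non-isotrivial family of Calabi--Yau categories.
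\end{prop}

\begin{proof}
Choose $s\in S$ at which $dh\neq0$, and translate so that $h(s)$ is the identity.
The map $h$ defines a $\Perf(S)$-linear autoequivalence of $\cY\otimes\Perf S$, and
so an action of $\Z$. By Theorem \ref{seed} and Proposition \ref{shear}, the shear
\[ \big(\widetilde\cC\otimes\cY\otimes\Perf S\big)_\Z \]
is a family of smooth and proper Calabi--Yau categories over $S$. Its fiber at $s$
is $\cC\otimes\cY$.

Suppose that the family is isotrivial. Replacing $Y$ by $Y\oplus Y[1]$, we may
assume that $Z\boxtimes Y$ lifts along a nonzero tangent vector at $s$. Such a lift
is a $\Z$-equivariant object of
$\Ind(\widetilde\cC\otimes\cY\otimes\C[\epsilon]/(\epsilon^2))$. Forgetting the
equivariant structure gives a first order deformation of
$\widetilde Z\boxtimes Y$ in the constant family. It has a class
\[ \delta\in\Ext^1(\widetilde Z\boxtimes Y,\widetilde Z\boxtimes Y)
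   =\bigoplus_j\Ext^j(\widetilde Z,\widetilde Z)\otimes\Ext^{1-j}(Y,Y). \]
Let $\dot h\in\Ext^1(Y,Y)$ be the image of the tangent vector under $dh$ and
\eqref{orbit map}. It is nonzero. To first order, $h$ is a self-extension of the
identity functor of $\cY$, and applying it adds $\id\otimes\dot h$ to the class of
a deformation. Equivariance of the lift therefore gives
\[ (T\otimes1)\delta+\id_{\widetilde Z}\otimes\dot h=\delta. \]
Take the component $j=0$, and apply a linear form on $\Ext^1(Y,Y)$ that has value
$1$ on $\dot h$. The result contradicts \eqref{moves}.
\end{proof}

\subsection{Finite monodromy}

Let $A$ be smooth and proper over the coordinate ring $R$ of a smooth affine
curve. The periodic cyclic homology $HP_*(A/R)$ has a Hodge filtration and a
Gauss--Manin connection $\nabla$, which satisfies Griffiths transversality. We use
the following results.
\begin{itemize}
\item[(P1)] In characteristic zero, $HH_*(A/R)$ is projective and the
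Hodge-to-de Rham spectral sequence degenerates (\cite{Kaledin}, \cite{Mathew}).
Under degeneration, the Higgs field $\vartheta=\gr\nabla$ is cap product with the
Kodaira--Spencer class (\cite{Getzler}, \cite{PVV}).
\item[(P2)] Over $\C$, the connection $\nabla$ has regular singularities and
quasi-unipotent local monodromy \cite{PVV}.
\item[(P3)] Let the ground field be perfect of characteristic $p>2$. Suppose that
$R$ and $A$ lift to the Witt vectors of length two, and that $HH_j(A/R)=0$ for
$|j|\geq p-2$. Then $(HP_*,\nabla)$ is the inverse Cartier transform of
$(\gr HP_*,\vartheta)$ \cite{PVV}. In particular its $p$-curvature is, up to sign,
the Frobenius pullback of $\vartheta$ \cite{OV}.
\end{itemize}

\begin{proof}[Proof of Theorem B]
After a finite \'etale base change the monodromy is trivial. By (P2) and the
Riemann--Hilbert correspondence, $HP_0$ and $HP_1$ then have bases of horizontal
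algebraic sections.

By \cite{Toen}, the curve and the algebra descend to a smooth and proper algebra
over a smooth affine curve over a finitely generated subring $\Lambda\subset\C$.
Enlarging $\Lambda$, we may assume that it is smooth over $\Z$, and that Hochschild
homology is projective with degenerate spectral sequence, by (P1). Hochschild
homology is bounded, so $HP_*$, its filtration and its connection now commute with
base change from $\Lambda$. We may also assume that the horizontal bases are
defined over $\Lambda$.

At a closed point of $\operatorname{Spec}\Lambda$ of large residue characteristic,
(P3) applies, the lifts being supplied by the smoothness of $\Lambda$. The
$p$-curvature vanishes because there is a horizontal basis. So $\vartheta$ vanishes
at all such points. They are dense, and hence $\vartheta=0$.

Consequently, on each closed fiber $A_s$ the Kodaira--Spencer class acts as zero
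on $HH_*(A_s)$. Cap product with a Calabi--Yau class is injective on $HH^2(A_s)$,
so the Kodaira--Spencer class vanishes.
\end{proof}

\begin{proof}[Proof of Theorem A]
The affine line is simply connected, and $\mathbb{P}^1$ is covered by two affine
lines. By Theorem B, every family over either curve is isotrivial. Any other curve
either has a compactification of positive genus, and maps nontrivially to its
Jacobian, or is the complement of at least two points in $\mathbb{P}^1$, and maps
nontrivially to $\Gm$. Proposition \ref{existence} applies in both cases.
\end{proof}

\begin{cor} \label{semisimple}
There is a family of smooth and proper Calabi--Yau categories over $\Gm$ whose
Gauss--Manin connection is not semisimple.
\end{cor}

\begin{proof}
Take a non-isotrivial family. Its monodromy is generated by one operator, which is
quasi-unipotent by (P2) and has infinite order by Theorem B.
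\end{proof}

\section{Failure of formality} \label{formality}

Let $E$ be an elliptic curve with origin $o$, and let $\Z$ act on $\Perf E$ through
$t=-\otimes\cO(o)$. This action fixes the Calabi--Yau class. By Theorem \ref{seed}
and Proposition \ref{shear}, the category
\[ \cK=(\widetilde\cC\otimes\Perf E)_\Z \]
is smooth, proper and Calabi--Yau. Theorem C follows from the next statement,
since in a formal algebra every triple Massey product that is defined contains
zero.

\begin{thm}
There are classes $\zeta,\lambda\in HH^1(\cK)$ such that the Massey product
$\langle\zeta,\lambda,\lambda\rangle$ is defined and does not contain zero.
\end{thm}

\begin{proof}
Let $\mathfrak{h}$ be the algebra of Hochschild cochains of $E$, in a model on
which $t$ acts strictly. Its cohomology is the exterior algebra on generators
$\tau\in H^0(T_E)$ and $\lambda\in H^1(\cO_E)$. Conjugation by $t$ fixes
$\operatorname{Pic}^0E$ and multiplies a translation by its image under the
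polarization $E\cong\operatorname{Pic}^0E$. After scaling, then,
\[ t\tau=\tau+\lambda,\qquad t\lambda=\lambda \]
in cohomology. Choose a cocycle $\tau$, define the cocycle $\lambda=t\tau-\tau$,
and choose $\lambda_0$ with $t\lambda-\lambda=d\lambda_0$.

A model for $\mathfrak{h}^{h\Z}$ is $\mathfrak{h}\oplus\zeta\mathfrak{h}$, where
$\zeta$ has degree $1$ and
\[ \zeta^2=0,\qquad w\zeta=(-1)^{|w|}\zeta\,t(w),\qquad
   d(w+\zeta w')=dw+\zeta(tw-w-dw'). \]
In this model $\hat\lambda=\lambda+\zeta\lambda_0$ is a cocycle, and
$d\tau=\zeta\hat\lambda$. The cohomology is graded commutative, being the
endomorphism algebra of the unit in the monoidal category of graded bimodules.
Hence $\hat\lambda^2=d\sigma$ for some $\sigma$. The Massey product
$\langle\zeta,\hat\lambda,\hat\lambda\rangle$ is thus defined, and up to sign it is
represented by
\[ \mu=\tau\hat\lambda+\zeta\sigma. \]

Let $\mathfrak{k}$ be the endomorphism algebra of the diagonal of
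$\widetilde\cC\otimes\Perf E$ as a graded bimodule. External product with
$\Delta_{\widetilde\cC}$ and the functor $I$ give maps of differential graded
algebras
\[ \mathfrak{h}^{h\Z}\longrightarrow\mathfrak{k}\longrightarrow
   \End(\Delta_\cK). \]
We keep the names $\zeta,\lambda,\mu$ for the images of the classes of
$\zeta,\hat\lambda,\mu$. The sectors make $HH^*(\cK)$ a $\Z$-graded algebra whose
part of weight zero is $H^*(\mathfrak{k})$. If the Massey product contains zero,
we can therefore write
\begin{equation} \label{indeterminacy}
\mu=\zeta w'+w\lambda,\qquad w,w'\in H^1(\mathfrak{k}).
\end{equation}

Now forget equivariance, and restrict natural transformations to the functor
$F\mapsto\widetilde Z\boxtimes F$ on $\Perf E$. Since $E$ is smooth and proper,
this gives an algebra homomorphism
\[ r\colon H^*(\mathfrak{k})\longrightarrow
   \Ext^*(\widetilde Z,\widetilde Z)\otimes HH^*(E), \]
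whose image is fixed by $T\otimes t$. We have $r(\zeta)=0$,
$r(\lambda)=\id\otimes\lambda$ and $r(\mu)=\id\otimes\tau\lambda$. Write the
component of $r(w)$ in $\Ext^0(\widetilde Z,\widetilde Z)\otimes HH^1(E)$ as
$f'\otimes\tau+f\otimes\lambda$. Applying $r$ to \eqref{indeterminacy} gives
$f'=\id$. Invariance under $T\otimes t$ then gives $\id+Tf=f$, which contradicts
\eqref{moves}.
\end{proof}

\appendix

\section{The shift as a product of two commutators}

We construct the actions used in \S\ref{gluing}. The first step writes a shift as
a product of commutators on an abelian surface. The second reduces their number to
two by permuting tensor factors, a device taken from \cite{BIP}.

\begin{prop} \label{relation}
There are an abelian variety of dimension $n$, with category of perfect complexes
$\cD$, an integer $m\geq2$, and two actions $\rho_1,\rho_2$ of
$\Z/m*\Z=\langle a,b\mid a^m\rangle$ on $\cD$ with the following properties. Both
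actions are trivial on $HH_n(\cD)$, each $\rho_i(a)$ fixes a nonzero object, and
$\rho_1([a,b])\rho_2([a,b])\cong[4]$.
\end{prop}

\begin{proof}
Let $E$ be an elliptic curve with origin $o$. The spherical twists along $\cO_o$
and $\cO_E$ satisfy the braid relation, and the sixth power of their product is
$[2]$ (\cite{Mukai}, \cite[\S3d]{ST}). The first twist is $-\otimes\cO(o)$. Let $t$
and $t'$ be these twists acting on the first factor of $V=E\times E$. Let $G$ be
the group of isomorphism classes of autoequivalences of $\Perf V$ generated by
$t$, $t'$ and the automorphisms $GL_2(\Z)$ of $V$. The element $t$ acts trivially
on $HH_2(V)=H^0(\omega_V)$, and $t'$ is conjugate to $t$. So $G$ acts on this line
by signs.

Let $N\subset G$ be generated by the commutators $[s,g]$, where $g\in G$ and $s$ is
conjugate in $G$ to an involution in $GL_2(\Z)$. This set of commutators is stable
under conjugation. It is stable under inversion because
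$[s,g]^{-1}=[gsg^{-1},g^{-1}]$. Since $GL_2(\Z)$ is generated by involutions, its
image in $G/N$ is central.

Let $L=\cO(o)$, and let $z_1,z_2\colon V\to E$ be the projections. The tensor
products with the pullbacks of $L$ along $z_1$, $z_2$, $z_1+z_2$ and $z_1-z_2$ are
conjugate under $GL_2(\Z)$. They are therefore all equal to $t$ in $G/N$. The
identity
\[ (z_1+z_2)^*L\otimes(z_1-z_2)^*L\cong z_1^*L^2\otimes z_2^*L^2 \]
gives $t^2=1$ in $G/N$, and hence $t'^2=1$. The braid relation then gives
$(tt')^3=1$. Thus $[2]=(tt')^6$ lies in $N$, and we can write
\[ [2]=h_1\cdots h_r,\qquad h_j=[s_j,g_j], \]
with $s_j$ and $g_j$ as above.

On $\Perf V^r$ put $s=s_1\boxtimes\dots\boxtimes s_r$ and
$g=g_1\boxtimes\dots\boxtimes g_r$, so that
$[s,g]=h_1\boxtimes\dots\boxtimes h_r$. Put $f_j=(h_1\cdots h_{j-1})^{-1}$ and
$f=f_1\boxtimes\dots\boxtimes f_r$. Let $\varpi$ be the cyclic permutation of the
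factors that conjugates $f$ to $f_2\boxtimes\dots\boxtimes f_r\boxtimes f_1$. We
have $f_{j+1}f_j^{-1}=h_j^{-1}$ for $j<r$, and $f_1f_r^{-1}=h_r^{-1}[2]$. Hence
\[ [s,g]\,[\varpi,f]\cong[2]. \]

Finally let $\cD=\Perf V^{2r}$ and $m=2r$, and set
\[ \rho_1(a)=s\boxtimes s,\quad \rho_1(b)=g\boxtimes g,\quad
   \rho_2(a)=\varpi\boxtimes\varpi,\quad \rho_2(b)=f\boxtimes f. \]
Taking external squares turns the shift $[2]$ into $[4]$, and it turns the signs
on top Hochschild homology into $1$. Each $\rho_i(a)$ is conjugate to an
automorphism of the variety of order dividing $m$. It therefore fixes a nonzero
object, the image of the structure sheaf, and extends to a coherent action of
$\Z/m$. The classifying space of $\Z/m*\Z$ is the wedge of that of $\Z/m$ and a
circle, so $\rho_i(b)$ completes this to a coherent action of the free product.
\end{proof}

\end{document}
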